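\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\be}{\mathbf e}
\newcommand{\rate}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf A Kac system between two heat reservoirs:\\ sharp bounds for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three dimensional Kac model for $M$ particles in contact with two reservoirs of $N\geq M$ particles,
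initially Maxwellian at temperatures $T_+$ and $T_-$. It is known that the reservoirs can be replaced by Maxwellian
thermostats for times $t\ll\sqrt N/M$. We prove that, if the temperatures of the thermostats follow Newton's law of
cooling, the error in the Gabetta--Toscani--Wennberg metric is $O(\sqrt{M/N})$ uniformly in time, and that this order
is optimal. For the marginal of the system the error is $O(M/N)$. For thermostats at fixed temperatures we compute the
error at all times up to $O(\sqrt{M/N})$; their range of validity is exactly $t\ll N/M$. Only second moments are
required. If the reservoirs are in relative motion, the approximation of the full state holds exactly for $t\ll N/M$,
while that of the system still holds uniformly in time.
\end{abstract}

\section{Introduction}

The model proposed by Kac in \cite{Kac} describes a spatially homogeneous gas in which randomly chosen pairs of
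particles collide at random times. It was designed to derive a Boltzmann equation through propagation of chaos. It has
since become a standard setting for quantitative questions on approach to equilibrium, such as the size of the
spectral gap \cite{Jan,CCL}.

The model can also describe open systems. In \cite{BLV} a system of $M$ particles is coupled to a Maxwellian
thermostat, an ideal bath whose state never changes. With two thermostats at different temperatures the system
converges exponentially fast to a non-equilibrium steady state \cite{CLM,Evans}. A real bath is finite, and one would
like to know how well, and for how long, a thermostat represents a reservoir of $N$ particles. For one reservoir and
one dimensional velocities, Bonetto, Loss, Tossounian and Vaidyanathan \cite{BLTV} obtained an error of order $M/N$,
uniformly in time, in the Gabetta--Toscani--Wennberg metric $d_2$.

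Bonetto, Loss and Powell \cite{BLP} treated two reservoirs in three dimensions, where collisions also conserve
momentum. Assuming finite fourth moments, their Theorem 2.1 gives an error of order
\begin{equation}\label{eq:old}
\frac M{\sqrt N}\left(1+(T_+-T_-)^{\frac16}\,t\right).
\end{equation}
This is small if $N\gg M^2$ and $t\ll\sqrt N/M$. They conjectured that at later times the reservoirs stay close to
Maxwellians with slowly varying temperatures, and the system close to the corresponding steady state. Bonetto and
Powell \cite{BP} then introduced dynamic thermostats, whose temperatures and mean velocities follow those of the
reservoirs, and allowed the reservoirs to be in relative motion. Their estimate is again limited to $t\ll\sqrt N/M$,
unless the two reservoirs start in the same state, and they leave the long time picture open. For a single reservoir,
and in an $L^2$ norm, the contribution of order $M/\sqrt N$ is shown in \cite{BPPCT} to decay in time.

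This paper settles three questions raised by these works. The first is the size of the error. For reservoirs at rest
we show that dynamic thermostats approximate the full state within $O(\sqrt{M/N})$ \emph{for all times}, and we prove
the conjecture of \cite{BLP}. For the static thermostats of \cite{BLP} we replace \eqref{eq:old} with the asymptotic
formula
\[
\frac{T_+-T_-}4\left(1-e^{-\frac{\mu M}{3N}t}\right)+O\left(\sqrt{M/N}\right),
\]
where $\mu$ is the coupling rate. The order $\sqrt{M/N}$ is optimal, $N\gg M$ is enough, and fourth moments are not
needed.

The second question is why three dimensions are worse than one. We confirm the explanation suggested in \cite{BLP}:
the loss comes only from correlations between the system and the total momenta of the reservoirs. If these momenta are
not observed, the error is $O(M/N)$ for all times.

The third question concerns shear. We extend the result of \cite{BP} to $t\ll N/M$ and show that no state with
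Maxwellian reservoirs can do better. Once more the only obstruction is the total momenta, and the approximation of the
system itself holds uniformly in time.

We do not use the Duhamel expansion and the functional inequality on which \cite{BLTV,BLP,BP} rely. We represent the
Fourier transforms of both evolutions by random processes and drive these with the same collisions. Writing the Kac
evolution as an average over random orthogonal matrices, and computing their second moments, is an idea used in
\cite{BGLR}. Couplings in velocity space go back to Tanaka \cite{Tanaka} and were applied to the thermostated Kac model
in \cite{CT}.

Section \ref{sec:model} describes the model and the results. Section \ref{sec:coup} introduces the coupling and states
the key Lemmas, and Section \ref{sec:out} contains comments and open problems. The Lemmas are proved in Section
\ref{sec:lem} and the Theorems in Sections \ref{sec:main} and \ref{sec:other}. The Appendices deal with steady states
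and lower bounds.

\section{Model and Results}\label{sec:model}

A collision with direction $\omega\in\mathbb S^2$ sends two velocities $v,w\in\R^3$ to
\begin{equation}\label{eq:coll}
v^*=v-((v-w)\cdot\omega)\omega,\qquad w^*=w+((v-w)\cdot\omega)\omega .
\end{equation}
We set $R[g](v,w)=\int g(v^*,w^*)\,d\omega$, where $d\omega$ is the uniform probability measure on $\mathbb S^2$. The
system has velocities $v\in\R^{3M}$, and the reservoir $\sigma\in\{+,-\}$ has velocities $w^\sigma\in\R^{3N}$. We assume
$1\le M\le N$ and $N\geq2$. As in \cite{BLP}, the generator is
$\cL=\cL_S+\sum_\sigma(\cL_{R_\sigma}+\cL_{I_\sigma})$ with
\[
\cL_S=\frac1{M-1}\sum_{j<l}(R^S_{j,l}-\Id),\quad
\cL_{R_\sigma}=\frac\lambda{N-1}\sum_{i<l}(R^{R_\sigma}_{i,l}-\Id),\quad
\cL_{I_\sigma}=\frac\mu N\sum_{i=1}^N\sum_{j=1}^M(R^{I_\sigma}_{i,j}-\Id).
\]
Here $R$ acts on $(v_j,v_l)$, on $(w_i^\sigma,w_l^\sigma)$ and on $(w_i^\sigma,v_j)$, respectively, and $\cL_S=0$ if
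$M=1$. We take $\mu>0$ and, unless stated otherwise, $\lambda>0$.

Let $\Gamma^n_\theta$ be the centered Maxwellian for $n$ particles at temperature $\theta$. Let $0<T_-\le T_+$, and let
$f_0$ be a probability distribution on $\R^{3M}$ with zero mean and finite second moments. The state at time $t$ is
\[
\F_t=e^{\cL t}\F_0,\qquad \F_0=\Gamma^N_{T_+}(w^+)\,f_0(v)\,\Gamma^N_{T_-}(w^-).
\]
We will use throughout the abbreviations
\[
\eps=\frac MN,\quad \nu=\frac{2\mu}3,\quad\gamma=\frac{\mu\eps}3,\quad\Lambda=1+\frac\mu\lambda,\quad
T=\frac{T_++T_-}2,\quad\Theta=\frac{T_+-T_-}2 .
\]

A thermostat at temperature $\theta$ acts on one particle by $B^\theta[g](v)=\int R[g\Gamma^1_\theta](v,w)\,dw$. Given
two positive continuous functions $\theta_\pm(t)$, the thermostated state is
\begin{equation}\label{eq:ther}
\G^\theta_t=\Gamma^N_{\theta_+(t)}\,g^\theta_t\,\Gamma^N_{\theta_-(t)},\qquad
\partial_tg^\theta_t=\cL_Sg^\theta_t+\mu\sum_\sigma\sum_{j=1}^M\bigl(B_j^{\theta_\sigma(t)}-\Id\bigr)g^\theta_t,\qquad
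g^\theta_0=f_0 .
\end{equation}
The choice $\theta_\sigma\equiv T_\sigma$ gives the \emph{static} thermostats of \cite{BLP}, and we call the resulting
state $\G^\st_t$. The \emph{cooling} thermostats, with state $\G^\tau_t$, have temperatures
\[
\tau_\sigma(t)=T+\sigma\Theta e^{-\gamma t}.
\]

We write $\hat f(\zeta)=\int e^{i\zeta\cdot z}f(z)\,dz$. The variables dual to $(w^+,v,w^-)$ are
$\zeta=(\eta^+,\xi,\eta^-)$, and $\eta=(\eta^+,\eta^-)$. The distance of \cite{GTW} is
\[
d_2(f,g)=\sup_{\zeta\ne0}\frac{|\hat f(\zeta)-\hat g(\zeta)|}{|\zeta|^2}.
\]
A factor $2\pi$ in the Fourier transform would only multiply $d_2$ by $4\pi^2$. Letting $\zeta\to0$ shows that the
covariance matrices satisfy, in operator norm,
\begin{equation}\label{eq:cov}
\|\mathrm{Cov}f-\mathrm{Cov}\,g\|\le2d_2(f,g).
\end{equation}
The initial state enters our bounds only through $d_0=d_2(f_0,\Gamma^M_T)$, which is finite. It does not depend on $M$
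if $f_0$ is a tensor power of a fixed distribution. We set
\[
A=\sqrt{d_0(T+2d_0)},\qquad \mathcal E(t)=A\left(\sqrt\eps\,e^{-\mu t/4}+\eps\right).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every $t\geq0$,
\begin{gather}
d_2(\F_t,\G^\tau_t)\le C\bigl(\mathcal E(t)+\Theta\sqrt{\Lambda\eps}\bigr),\label{eq:A}\\
0\le d_2(\F_t,\G^\st_t)-\frac\Theta2\left(1-e^{-\gamma t}\right)\le
C\bigl(\mathcal E(t)+\Theta\sqrt{\Lambda\eps}\bigr).\label{eq:B}
\end{gather}
Moreover, for every $\lambda\geq0$,
\begin{equation}\label{eq:C}
d_2(\F_t,\G^\st_t)\le C\min\left\{\mathcal E(t)+\Theta\sqrt\eps+\Theta\gamma t,\ (A+\Theta)\frac{\mu Mt}{\sqrt N}\right\}.
\end{equation}
\end{theorem}

\begin{remark}
The letters $C$ and $c$ denote positive universal constants. Constants called $C_*$ may depend on $\mu$, $\lambda$,
$T_\pm$ and on upper bounds for $d_0$ and for the velocities $|q|,|q'|$ defined below. No constant depends on $M$, $N$,
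$t$ or $\zeta$, and their values may change from line to line.
\end{remark}

If $T_+=T_-$, the error drops to order $M/N$ at a rate independent of $M$ and $N$. If $T_+>T_-$, we obtain the picture
conjectured in \cite[Section 4]{BLP}.

\begin{corollary}\label{cor:ness}
Let $\phi_t$ be the steady state of the system coupled to two static thermostats at temperatures $\tau_+(t)$ and
$\tau_-(t)$. Then, for every $t\geq0$,
\[
d_2\bigl(\F_t,\Gamma^N_{\tau_+(t)}\,\phi_t\,\Gamma^N_{\tau_-(t)}\bigr)\le(d_0+\Theta)e^{-\nu t}
+C\bigl(\mathcal E(t)+\Theta\sqrt{\Lambda\eps}\bigr).
\]
\end{corollary}

No choice of thermostats can improve the order $\sqrt{M/N}$, or the linear growth of $A$ for large $d_0$. Let
$\be_1,\be_2,\be_3$ be the standard basis of $\R^3$.

\begin{proposition}\label{prop:low}
Let $M\geq2$, $\alpha>0$ and $\hat f_0(\xi)=\exp(-\frac T2|\xi|^2-\frac\alpha2P(\xi))$, where either
$P(\xi)=\sum_j(\be_2\cdot\xi_j)^2$ or $P(\xi)=\frac1M|\sum_j\xi_j|^2$. In both cases $d_0=\alpha/2$. Let
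$t_0=(1+2\mu)^{-1}$. For every state $\G$ in which the system is independent of the reservoirs,
\[
d_2(\F_{t_0},\G)\geq c\,\mu t_0\,d_0\sqrt\eps .
\]
\end{proposition}

To locate the source of this error, let $\Pi$ be the orthogonal projection on the six dimensional space dual to the
total momenta of the reservoirs, so that
\[
|\Pi\zeta|^2=\frac1N\left(|S_+|^2+|S_-|^2\right),\qquad S_\sigma=\sum_{i=1}^N\eta_i^\sigma .
\]
Imposing $\Pi\zeta=0$ amounts to observing the velocities of the system, together with those of each reservoir relative
to its own center of mass.

\begin{theorem}\label{thm:fine}
For every $t\geq0$ and every $\zeta$,
\[
\bigl|\hat\F_t(\zeta)-\hat\G^\tau_t(\zeta)\bigr|\le C_*\left(\eps|\zeta|^2+\sqrt\eps\,|\xi|\,|\Pi\zeta|\right).
\]
In particular the marginal $f_t$ of $\F_t$ on the system satisfies $\sup_td_2(f_t,g^\tau_t)\le C_*M/N$.
\end{theorem}

We finally turn to the setting of \cite{BP}. Translate $\F_0$ by adding $p_\sigma\in\R^3$ to every velocity in the
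reservoir $\sigma$ and $p_S\in\R^3$ to every velocity in the system. Call $\F^p_t$ the evolution of this state. The mean
velocities solve
\begin{equation}\label{eq:newton}
\dot p_\sigma=\gamma(p_S-p_\sigma),\qquad\dot p_S=\frac\mu3\sum_\sigma(p_\sigma-p_S).
\end{equation}
With $q=\frac12(p_+-p_-)$ and $q'=\frac12(p_++p_-)-p_S$, evaluated at time $0$, this gives
\begin{equation}\label{eq:q}
p_\sigma(t)-p_S(t)=\sigma qe^{-\gamma t}+q'e^{-(\nu+\gamma)t}.
\end{equation}
Friction heats the reservoirs, and accordingly we set
\[
\vartheta_\sigma(t)=\tau_\sigma(t)+\kappa(t),\qquad\kappa(t)=\frac{|q|^2}3\left(1-e^{-2\gamma t}\right).
\]
Let $\G^p_t$ be defined by \eqref{eq:ther}, starting from the translated $f_0$, where all Maxwellians on the side
$\sigma$ have temperature $\vartheta_\sigma(t)$ and mean $p_\sigma(t)$.

\begin{theorem}\label{thm:shear}
For every $t\geq0$ and every $\zeta$,
\begin{equation}\label{eq:shear}
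\bigl|\hat\F^p_t(\zeta)-\hat\G^p_t(\zeta)\bigr|\le C_*\left(\sqrt\eps\,|\zeta|^2+\kappa(t)\,|\zeta|\,|\Pi\zeta|\right).
\end{equation}
Hence $d_2(\F^p_t,\G^p_t)\le C_*(\sqrt\eps+\kappa(t))$, while the marginals on the system are within $C_*\sqrt\eps$ of
each other for all times. Conversely, let $\G$ be any product of a state of the system and of one Maxwellian, with
arbitrary mean and temperature, for each reservoir. Then
\begin{equation}\label{eq:shearlow}
d_2(\F^p_t,\G)\geq\tfrac14\kappa(t)-C_*\eps .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:true}
The thermostats of \cite{BP} use the exact temperatures of the reservoirs. These differ from $\vartheta_\sigma(t)$ by
at most $C_*\eps$, and using them changes the thermostated state by at most $C_*\eps$ in $d_2$; see Appendix
\ref{app:basic}. Our estimates therefore apply to those thermostats too.
\end{remark}

\section{A coupling in Fourier space}\label{sec:coup}

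Let $\zeta(s)=(\eta^+(s),\xi(s),\eta^-(s))$ be the jump process with generator $\cL$ started at $\zeta$. Each pair
collides according to \eqref{eq:coll} at the times of its own Poisson process, so $|\zeta(s)|=|\zeta|$. We call a
collision between the system and a reservoir an \emph{exchange}. The exchanges occur at the times $s_1<s_2<\cdots$ of
a Poisson process of intensity $2\mu M$. They carry independent uniform marks: the reservoir $\sigma_k$, the particle
$i_k$ in it, the particle $j_k$ of the system, and the direction $\omega_k$.

We define a second process $x(s)\in\R^{3M}$ with $x(0)=\xi$. It undergoes the same collisions inside the system as
$\xi(s)$. At the time $s_k$, the component of $x_{j_k}$ along $\omega_k$ is erased. Put $\delta(s)=\xi(s)-x(s)$ and
\[
a_k=\omega_k\cdot x_{j_k}(s_k-),\qquad b_k=\omega_k\cdot\delta_{j_k}(s_k-),\qquad
c_k=\omega_k\cdot\eta^{\sigma_k}_{i_k}(s_k-).
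\]
Dropping the index $k$, an exchange acts as
\begin{equation}\label{eq:jump}
x_j\to x_j-a\omega,\qquad\delta_j\to\delta_j+(c-b)\omega,\qquad\eta^\sigma_i\to\eta^\sigma_i+(a+b-c)\omega .
\end{equation}
All other collisions preserve $|x|$, $|\delta|$ and $|\eta^\sigma|$. Therefore
\begin{equation}\label{eq:path}
\begin{gathered}
|x(s)|^2=|\xi|^2-\sum_{s_k\le s}a_k^2,\qquad|\delta(s)|^2=\sum_{s_k\le s}(c_k^2-b_k^2),\\
|\eta^\sigma(s)|^2=|\eta^\sigma|^2+\sum_{s_k\le s,\ \sigma_k=\sigma}\bigl((a_k+b_k)^2-c_k^2\bigr).
\end{gathered}
\end{equation}

If $\psi$ is a function of the time, of the current state and of the marks, its \emph{rate} is
\[
\rate\psi=\frac\mu N\sum_{\sigma,i,j}\int\psi\,d\omega .
\]
For bounded $\psi$, the process $\sum_{s_k\le s}\psi_k-\int_0^s\rate\psi$ is a martingale. We have
\begin{equation}\label{eq:sphere}
\int(\omega\cdot v)^2d\omega=\frac{|v|^2}3,\qquad
\int(\omega\cdot v)^2(\omega\cdot w)^2d\omega=\frac{|v|^2|w|^2+2(v\cdot w)^2}{15},
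\end{equation}
so that, in terms of the current state,
\begin{equation}\label{eq:rates}
\rate{a^2}=\nu|x|^2,\quad\rate{b^2}=\nu|\delta|^2,\quad\rate{c^2}=\gamma|\eta|^2,\quad
\rate{b^4}\le\frac{2\mu}5|\delta|^4,\quad\rate{c^4}=\frac{\mu\eps}5\sum_{\sigma,i}|\eta_i^\sigma|^4 .
\end{equation}
All martingales below are square integrable and have paths of finite variation. If two of them are given and one starts
at $0$, the mean of their product is thus the mean of the sum of the products of their jumps.

Fix $t$. For $s\le t$ define
\[
X=\sum_\sigma T_\sigma|\eta^\sigma(t)|^2,\qquad
X^\theta(s)=\sum_\sigma\theta_\sigma(t)|\eta^\sigma|^2+\sum_{s_k\le s}\theta_{\sigma_k}(t-s_k)a_k^2,\qquad
X^\theta=X^\theta(t).
\]

\begin{lemma}\label{lem:rep}
Let $\Psi=\hat f_0(\xi(t))e^{-X/2}$ and $\Psi^\theta=\hat f_0(x(t))e^{-X^\theta/2}$. Then
\[
\hat\F_t(\zeta)=\E\Psi,\qquad\hat\G^\theta_t(\zeta)=\E\Psi^\theta,
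\]
and $Z^\theta(s)=\hat g^\theta_{t-s}(x(s))e^{-X^\theta(s)/2}$ is a martingale on $[0,t]$.
\end{lemma}

The processes are linear in $\zeta$. We thus state the next four Lemmas for $|\zeta|=1$ and extend them by homogeneity
when we use them. The first says that $\xi(s)$ and $x(s)$ stay close forever.

\begin{lemma}\label{lem:two}
For $\lambda\geq0$ and all $s\geq0$ we have $\E|x(s)|^2=e^{-\nu s}|\xi|^2$ and $\E|\delta(s)|^2\le\eps/2$. Moreover
\[
\E\sum_{k\geq1}|a_kb_k|\le\sqrt{2\eps},\qquad\E\sum_{k\geq1}|x(s_k-)|^2(b_k^2+c_k^2)\le\eps .
\]
\end{lemma}

The second is responsible for the uniformity in time. The collisions in a reservoir spread $\eta^\sigma$ over many
particles, so each exchange moves very little of it. From now on
\[
\rho(s)=e^{-2\gamma(t-s)},\qquad\text{so that}\qquad\mu\eps\int_0^t\rho\,ds=\tfrac32\left(1-e^{-2\gamma t}\right).
\]

\begin{lemma}\label{lem:four}
We have
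\[
\mu\int_0^t\rho(s)\,\E|\delta(s)|^4ds+\E\sum_{s_k\le t}\rho(s_k)(b_k^4+c_k^4)\le C\Lambda\eps .
\]
\end{lemma}

These Lemmas suffice for Theorem \ref{thm:main}. Theorem \ref{thm:fine} also needs a cancellation. Let $\cH$ be the
$\sigma$-field generated by all collision times and marks except the labels $i_k$. The process $x$ is
$\cH$-measurable. A bar will denote the average over the labels $i_k$, that is, the conditional expectation given
$\cH$.

\begin{lemma}\label{lem:bar}
For all $s\geq0$ we have $\E|\bar\delta(s)|^2\le\eps|\Pi\zeta|^2+6\eps^2$.
\end{lemma}

The last Lemma is a law of large numbers. It produces the heating $\kappa(t)$ in Theorem \ref{thm:shear}.

\begin{lemma}\label{lem:lln}
For every unit vector $\be\in\R^3$,
\[
\E\left|\int_0^t\rho(s)\Bigl(\bigl\langle(\be\cdot\omega)^2(b-c)^2\bigr\rangle-\frac{2\gamma}3\Bigr)ds\right|
\le C_*\left(\sqrt\eps+(1-e^{-2\gamma t})|\Pi\zeta|\right).
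\]
\end{lemma}

\section{Outlook}\label{sec:out}

The assumption $\lambda>0$ cannot be removed from \eqref{eq:A}. Take $\lambda=0$, $\Theta>0$, $f_0=\Gamma_T^M$,
$t=1/\gamma$, and $\zeta$ supported on one particle of the cold reservoir. With probability $e^{-3}$ this particle has
not yet collided, so $\hat\F_t(\zeta)\geq e^{-3}e^{-T_-|\zeta|^2/2}$. On the other hand
$\hat\G^\tau_t(\zeta)=e^{-(T-\Theta/e)|\zeta|^2/2}$. For $|\zeta|$ large and fixed, the difference is bounded below
independently of $M$ and $N$.

The order $M/N$ in Theorem \ref{thm:fine} is also optimal. If $f_0=\Gamma^M_{T_S}$ with $T_S\ne T$, the temperature of
$f_t$ tends to $T+\frac M{2N+M}(T_S-T)$ by Appendix \ref{app:basic}, while that of $g^\tau_t$ tends to $T$.

Our bounds grow linearly for large $d_0$, whereas the bound in \cite{BLP} involves the moments of $f_0$ up to order
four and the power $d_0^{1/6}$. Linear growth cannot be avoided. In the second example of Proposition \ref{prop:low}
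with $\alpha=M$, these moments are bounded in $M$, and the error at time $t_0$ is at least of order $M^{3/2}/\sqrt N$.
This exceeds $M^{7/6}/\sqrt N$. For such strongly correlated states the constant in \cite[Theorem 2.1]{BLP} must
therefore depend on $M$.

Several questions remain open. Proposition \ref{prop:low} concerns the initial transient, and we do not know whether
the term $\Theta\sqrt\eps$ in \eqref{eq:A} is optimal after it. We also do not know whether, under shear, the marginal
of the system is approximated to order $M/N$. Finally, Lemma \ref{lem:rep} needs collision rates that are independent
of the velocities, so hard spheres would require a different argument.

\section{Proof of the key Lemmas}\label{sec:lem}

\subsection{Proof of Lemmas \ref{lem:rep} and \ref{lem:two}}

The map \eqref{eq:coll} is an orthogonal reflection, so $\cL$ commutes with the Fourier transform. Hence
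$\hat\F_t(\zeta)=\E\hat\F_0(\zeta(t))=\E\Psi$. For the same reason,
\begin{equation}\label{eq:Bhat}
\widehat{B^\theta[g]}(y)=\int\hat g\bigl(y-(\omega\cdot y)\omega\bigr)\,\hat\Gamma^1_\theta\bigl((\omega\cdot y)\omega\bigr)d\omega,
\qquad\hat\Gamma^1_\theta(a\omega)=e^{-\theta a^2/2}.
\end{equation}
The Fourier transform of \eqref{eq:ther} then says that the mean effect of the jumps of $Z^\theta$ cancels its
derivative between jumps. Thus $Z^\theta$ is a bounded martingale. Since $Z^\theta(0)=\hat\G^\theta_t(\zeta)$ and
$Z^\theta(t)=\Psi^\theta$, Lemma \ref{lem:rep} follows.

By \eqref{eq:path} and \eqref{eq:rates},
\[
\frac d{ds}\E|x|^2=-\nu\E|x|^2,\qquad\frac d{ds}\E|\delta|^2\le-\nu\E|\delta|^2+\gamma .
\]
Since $\delta(0)=0$ and $\gamma/\nu=\eps/2$, we get the first two claims of Lemma \ref{lem:two}. The Cauchy--Schwarz
inequality gives $\E\rate{|ab|}\le\nu e^{-\nu s/2}\sqrt{\eps/2}$, whose integral is $\sqrt{2\eps}$.

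The weights $|x(s_k-)|^2$ are nonincreasing in $k$, and the partial sums of $c_k^2-b_k^2$ are nonnegative by
\eqref{eq:path}. Summation by parts yields $\sum_k|x(s_k-)|^2b_k^2\le\sum_k|x(s_k-)|^2c_k^2$. The mean of the last sum
is at most $\gamma\int_0^\infty e^{-\nu s}ds=\eps/2$. \qed

\subsection{Proof of Lemma \ref{lem:four}}

In \eqref{eq:coll} we have $|v^*|^2=|v|^2-(\omega\cdot v)^2+(\omega\cdot w)^2$. Squaring and using \eqref{eq:sphere}, we
get an inequality of Povzner type \cite{Pov},
\begin{equation}\label{eq:pov}
\int|v^*|^4d\omega\le\frac8{15}|v|^4+\frac15|w|^4+\frac8{15}|v|^2|w|^2\le|v|^4+\frac12|w|^4 .
\end{equation}
Let $r(s)=\E\sum_{\sigma,i}|\eta^\sigma_i(s)|^4$. By the first inequality in \eqref{eq:pov}, a collision changes
$|v|^4+|w|^4$ on average by at most $-\frac4{15}(|v|^4+|w|^4)+\frac{16}{15}|v|^2|w|^2$. The collisions inside the
reservoirs thus contribute to $r'$ at most
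\[
-\frac{4\lambda}{15}r+\frac{8\lambda}{15(N-1)}\le-\frac{4\lambda}{15}r+2\lambda\eps .
\]
By the second inequality and Lemma \ref{lem:two}, the exchanges contribute at most
\[
\mu\,\E\sum_j|\xi_j(s)|^4\le\mu\,\E|\xi(s)|^2\le\mu(2e^{-\nu s}+\eps).
\]
It follows that $r\le r_1+8\Lambda\eps$, where $r_1'=-\frac{4\lambda}{15}r_1+2\mu e^{-\nu s}$ and $r_1(0)=1$. Since
$\int_0^\infty r_1=15/\lambda$, we obtain
\begin{equation}\label{eq:r}
\mu\eps\int_0^t\rho\,r\,ds\le15\frac\mu\lambda\eps+12\Lambda\eps\le27\Lambda\eps .
\end{equation}

Now let $n(s)=\E|\delta(s)|^4$. An exchange increases $|\delta|^4$ by at most $2|\delta|^2(c^2-b^2)+b^4+c^4$. By
\eqref{eq:rates} and Lemma \ref{lem:two},
\[
n'\le-\frac{14\mu}{15}n+\gamma\eps+\frac{\mu\eps}5r .
\]
Since $\rho'=2\gamma\rho\le\frac{2\mu}3\rho$, this gives
$(\rho n)'\le\rho\,(-\frac{4\mu}{15}n+\gamma\eps+\frac{\mu\eps}5r)$. We integrate, using $n(0)=0$ and \eqref{eq:r}, and
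find $\mu\int_0^t\rho\,n\,ds\le C\Lambda\eps$. The bound on the sum follows from this estimate, \eqref{eq:r} and
\eqref{eq:rates}. \qed

\subsection{Proof of Lemma \ref{lem:bar}}

Let $m^\sigma(s)=\bar S_\sigma(s)/N$. The label $i_k$ is uniform, and independent of $\cH$ and of the earlier labels.
Hence $\bar c_k=\omega_k\cdot m^{\sigma_k}(s_k-)$, while $\bar b_k=\omega_k\cdot\bar\delta_{j_k}(s_k-)$. Averaging
\eqref{eq:jump} shows that an exchange acts as
\[
\bar\delta_j\to\bar\delta_j+(\bar c-\bar b)\omega,\qquad m^\sigma\to m^\sigma+\tfrac1N(a+\bar b-\bar c)\omega .
\]
The other collisions preserve $m^\sigma$ and act orthogonally on $\bar\delta$. In particular $(\bar\delta,m^\pm)$
depends only on past collisions, and we can compute with rates as before.

Consider the bounded process $H=|\bar\delta|^2+N\sum_\sigma|m^\sigma|^2$, for which $H(0)=|\Pi\zeta|^2$. Its jump at an
exchange is
\[
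2a\bar c-(\bar b-\bar c)^2+\frac{(a+\bar b-\bar c)^2}N\le2a\bar c+\frac{a^2}{N-1}\le2a\bar c+2\eps a^2 .
\]
We have $\rate{\bar c^2}\le\gamma H$ and $\E\rate{a^2}\le\nu e^{-\nu s}$. Thus $H_*=\sup_s\E H(s)$ satisfies
\[
H_*\le|\Pi\zeta|^2+2\sqrt{\nu\gamma H_*}\int_0^\infty e^{-\nu s/2}ds+2\eps
=|\Pi\zeta|^2+\sqrt{8\eps H_*}+2\eps .
\]
This implies $H_*\le2|\Pi\zeta|^2+12\eps$. Finally
$\frac d{ds}\E|\bar\delta|^2\le-\nu\E|\bar\delta|^2+\gamma H_*$, so $\E|\bar\delta|^2\le\eps H_*/2$. \qed

\subsection{Proof of Lemma \ref{lem:lln}}

We first show that, for all $s$,
\begin{equation}\label{eq:Pi}
\E|\Pi\zeta(s)|^2\le C\left(|\Pi\zeta|^2+\eps\right).
\end{equation}
The vector $S_++S_-+\sum_j\xi_j$ is conserved and $|\sum_j\xi_j|\le\sqrt M$. Hence $S_++S_-$ stays within $2\sqrt M$
of its initial value. The vector $S=S_+-S_-$ has jumps $\sigma(a+b-c)\omega$, whose rate is $-\gamma S$. Therefore
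\[
\frac d{ds}\E|S|^2\le-2\gamma\E|S|^2+3(\nu e^{-\nu s}+2\gamma),
\]
and $\E|S(s)|^2\le|S(0)|^2+6$. This proves \eqref{eq:Pi}.

For two processes, write $z\approx z'$ if $\E|\int_0^t\rho\,(z-z')\,ds|$ is bounded by the right hand side of the
Lemma. By Lemma \ref{lem:two} and \eqref{eq:Pi}, we have $z\approx0$ whenever
\begin{equation}\label{eq:negl}
|z(s)|\le C_*\Bigl(\eps^2+\eps|\xi(s)|^2+\bigl(\eps+\sqrt\eps\,|\delta(s)|\bigr)|\Pi\zeta(s)|\Bigr).
\end{equation}
This covers any \emph{mixed term}, by which we mean $1/N$ times a bounded bilinear form in $\sum_j\delta_j$ and
$S_++S_-$.

Let $U(y)=(\be\cdot y)^2-|y|^2/3$, and let $U(y,z)$ be the associated symmetric bilinear form. Set
\[
u_0=|\delta|^2,\qquad u_1=\eps\sum_{\sigma,i}U(\eta_i^\sigma),\qquad u_2=\sum_jU(\delta_j),\qquad
u_3=\frac1MU\Bigl(\sum_j\delta_j\Bigr).
\]
Let $\cA$ be the generator of the pair $(\zeta(s),x(s))$. We claim that $\cA u\approx0$ for each of these four
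functions. Indeed, $\int_0^t\rho\,\cA u\,ds$ differs from
\[
u(t)-\rho(0)u(0)-2\gamma\int_0^t\rho\,u\,ds
\]
by the final value of a martingale whose jumps are, up to sign, $\rho$ times those of $u$. The displayed expression is
$O(\eps)$ in $L^1$, because $\E|u|\le\eps$. It remains to check that the martingale has variance at most $C_*\eps$.

A squared jump of $u_1$ is at most $C\eps^2$ times the squared norm of the colliding pair. Every particle collides at
a rate at most $C_*$, so the variance is at most $C_*\eps^2\int_0^t\rho\le C_*\eps$. For $u_0,u_2,u_3$, a squared jump
is at most $C(|\delta_j|^4+|\delta_l|^4)$ when the particles $j,l$ of the system collide. At an exchange it is at most
$C(|\delta|^2(b^2+c^2)+b^4+c^4)$. By \eqref{eq:rates} the variance is at most
\[
C_*\int_0^t\rho\ \E\bigl(|\delta|^4+\eps|\delta|^2+\rate{b^4+c^4}\bigr)ds\le C_*\eps,
\]
where we used Lemmas \ref{lem:two} and \ref{lem:four}. The claim is proved.

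We now compute $\cA u$. From \eqref{eq:sphere} we get $\int U(\omega)(\omega\cdot z)^2d\omega=\frac2{15}U(z)$, and so
\[
\int U\bigl(y+(\omega\cdot z)\omega\bigr)d\omega-U(y)=\frac23U(y,z)+\frac2{15}U(z).
\]
In particular a collision changes $U(v)+U(w)$ on average by $-\frac25U(v-w)$. Let $\beta=\frac{2M}{5(M-1)}$, with
$\beta=0$ if $M=1$. Summing over all pairs gives
\begin{align*}
\cA u_0&\approx-\nu u_0+\gamma, &
\cA u_2&\approx-\beta(u_2-u_3)-\frac{16\mu}{15}u_2+\frac{2\mu}{15}u_1,\\
\cA u_1&\approx-\frac{2\lambda N}{5(N-1)}u_1, &
\cA u_3&\approx-\frac{4\mu}3u_3+\frac{2\mu}{15M}(2u_2+u_1).
\end{align*}
All the omitted terms satisfy \eqref{eq:negl}. For $u_0$ we dropped $-\gamma|\xi(s)|^2$. For $u_1$ we dropped a
multiple of $\eps\sum_\sigma U(S_\sigma)/N$ and the contribution of the exchanges, which is at most
$C_*\eps(\eps+|\xi(s)|^2)$. For $u_2$ and $u_3$ we dropped mixed terms.

Since $\cA u\approx0$, we find in turn $u_0\approx\eps/2$, $u_1\approx0$, $u_3\approx u_2/(5M)$ and $u_2\approx0$.
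Writing $(\be\cdot\omega)^2=\frac13+U(\omega)$ and using \eqref{eq:negl} once more, we conclude that
\begin{align*}
\bigl\langle(\be\cdot\omega)^2(b-c)^2\bigr\rangle
&=\frac\mu N\sum_{\sigma,i,j}\Bigl(\frac19|\delta_j-\eta_i^\sigma|^2+\frac2{15}U(\delta_j-\eta_i^\sigma)\Bigr)\\
&\approx\frac\mu9(2u_0+\eps)+\frac{2\mu}{15}(2u_2+u_1)\approx\frac{2\gamma}3 .
\end{align*}
This is the statement of the Lemma. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The setting}

In this section and the next, sums over $k$ run over $s_k\le t$. Let $\theta$ stand for either the static or the
cooling temperatures. By Lemma \ref{lem:rep} it is enough, for \eqref{eq:A} and \eqref{eq:C}, to bound
$\E|\Psi-\Psi^\theta|$. Set
\[
h=\hat f_0-\hat\Gamma_T^M,\qquad Y=X+T|\xi(t)|^2,\qquad Y^\theta=X^\theta+T|x(t)|^2 .
\]
Then
\begin{equation}\label{eq:split}
|\Psi-\Psi^\theta|\le\frac12|Y-Y^\theta|+\bigl|h(\xi(t))-h(x(t))\bigr|+|h(x(t))|\,\bigl|e^{-X/2}-e^{-X^\theta/2}\bigr| .
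\end{equation}
Let $J=\sum_kc_k^2$. From \eqref{eq:path} and \eqref{eq:rates} we have
\begin{equation}\label{eq:J}
|\delta(t)|^2+\sum_kb_k^2=J,\qquad\E J\le\gamma t|\zeta|^2,\qquad
|X^\tau-X^\st|\le\Theta(1-e^{-\gamma t})|\zeta|^2 .
\end{equation}
Moreover $X+\sum_kT_{\sigma_k}c_k^2=\sum_\sigma T_\sigma|\eta^\sigma|^2+\sum_kT_{\sigma_k}(a_k+b_k)^2$. By the triangle
inequality, the square root of this quantity is within $\sqrt{T_+J}$ of both $\sqrt X$ and $\sqrt{X^\st}$. Thus
\begin{equation}\label{eq:root}
\bigl|\sqrt X-\sqrt{X^\st}\bigr|\le2\sqrt{T_+J}.
\end{equation}

\subsection{The contribution of the initial state}

We know that $|h(y)|\le\min\{2,d_0|y|^2\}$. By \eqref{eq:cov}, the second derivative of $h$ along any unit vector $u$
is bounded by $2T+2d_0$. Taylor's formula for $h(y+\ell u)-h(y-\ell u)$ then gives
\[
|\partial_uh(y)|\le\frac{d_0|y|^2}\ell+(T+2d_0)\ell\qquad\text{for all }\ell>0.
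\]
Optimizing in $\ell$, as in Landau's interpolation inequality, we get $|\partial_uh(y)|\le2A|y|$. Therefore
\begin{equation}\label{eq:II}
\bigl|h(\xi(t))-h(x(t))\bigr|\le A\left(2|x(t)||\delta(t)|+|\delta(t)|^2\right).
\end{equation}
By Lemma \ref{lem:two}, the mean of the right hand side is at most $C\mathcal E(t)|\zeta|^2$.

Next, $|h(y)|\le\sqrt{2d_0}\,|y|$, the function $z\mapsto e^{-z^2/2}$ is $1$-Lipschitz, and $T_+\le2T$. By
\eqref{eq:root},
\begin{equation}\label{eq:III}
|h(x(t))|\,\bigl|e^{-X/2}-e^{-X^\st/2}\bigr|\le4A|x(t)|\sqrt J .
\end{equation}
The mean of this is at most $4Ae^{-\mu t/3}\sqrt{\gamma t}\,|\zeta|^2\le C\mathcal E(t)|\zeta|^2$. For the cooling
thermostats we must add
\[
\E\Bigl(|h(x(t))|\,\bigl|e^{-X^\st/2}-e^{-X^\tau/2}\bigr|\Bigr)\le\min\{\Theta\gamma t,\,d_0e^{-\nu t}\}|\zeta|^2
\le(\Theta\sqrt\eps+A\eps)|\zeta|^2 .
\]
The last step holds because $\gamma t>\sqrt\eps$ implies $e^{-\nu t}\le e^{-2/\sqrt\eps}\le\eps$.

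\subsection{The contribution of the temperature difference}

Let $Q(\zeta)=|\eta^+|^2-|\eta^-|^2$. Its jump at an exchange is $\sigma((a+b)^2-c^2)$. Since $a$ and $b$ do not
depend on the mark $\sigma$,
\begin{equation}\label{eq:Q}
\cL Q=-\gamma Q,\qquad\rate{\sigma a^2}=0 .
\end{equation}
It follows that
\[
W(s)=e^{-\gamma(t-s)}Q(\zeta(s))-e^{-\gamma t}Q(\zeta)-\sum_{s_k\le s}\sigma_ke^{-\gamma(t-s_k)}a_k^2
\]
is a martingale with $W(0)=0$. It jumps only at the exchanges, by
\begin{equation}\label{eq:Wjump}
\sigma_ke^{-\gamma(t-s_k)}\left(2a_kb_k+b_k^2-c_k^2\right).
\end{equation}
Using $a_k^2\le|x(s_k-)|^2$ and Lemmas \ref{lem:two} and \ref{lem:four}, we get
\begin{equation}\label{eq:W}
\E W(t)^2\le C\,\E\sum_k\rho(s_k)\left(a_k^2b_k^2+b_k^4+c_k^4\right)\le C\Lambda\eps|\zeta|^4 .
\end{equation}
Now $Y=T|\zeta|^2+\Theta Q(\zeta(t))$. The definition of $\tau_\sigma$ and \eqref{eq:path} then give exactly
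\begin{equation}\label{eq:YW}
Y-Y^\tau=\Theta W(t).
\end{equation}
Inserting all these bounds in \eqref{eq:split} we obtain
\begin{equation}\label{eq:L1}
\E|\Psi-\Psi^\tau|\le C\bigl(\mathcal E(t)+\Theta\sqrt{\Lambda\eps}\bigr)|\zeta|^2,
\end{equation}
which proves \eqref{eq:A}.

Lemma \ref{lem:rep} and \eqref{eq:J} give $d_2(\G^\tau_t,\G^\st_t)\le\frac\Theta2(1-e^{-\gamma t})$, and the upper bound
in \eqref{eq:B} follows. By \eqref{eq:Q}, the mean of $|w^+|^2-|w^-|^2$ is $6N\Theta e^{-\gamma t}$ under $\F_t$, while
it is $6N\Theta$ under $\G^\st_t$. By \eqref{eq:cov} these two means differ by at most $12Nd_2(\F_t,\G^\st_t)$. This is
the lower bound in \eqref{eq:B}.

For \eqref{eq:C} we do not use Lemma \ref{lem:four}, so $\lambda=0$ is allowed. We have
\[
|Y-Y^\st|=\Theta\Bigl|\sum_k\sigma_k(2a_kb_k+b_k^2-c_k^2)\Bigr|\le2\Theta\Bigl(\sum_k|a_kb_k|+J\Bigr).
\]
The mean of this is at most $2\Theta(\sqrt{2\eps}+\gamma t)|\zeta|^2$, which gives the first bound in \eqref{eq:C}.
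Since $\sum_k|a_kb_k|\le|\zeta|\sqrt J$, the same inequality, together with \eqref{eq:II} and \eqref{eq:III}, shows that
\[
|\Psi-\Psi^\st|\le C(A+\Theta)\bigl(|\zeta|\sqrt J+J\bigr).
\]
The event $J>0$ has probability at most $2\mu Mt$. Hence
$\E\sqrt J\le(2\mu Mt\,\E J)^{1/2}\le\mu Mt|\zeta|/\sqrt N$, and the second bound follows. \qed

\section{Proof of Theorems \ref{thm:fine} and \ref{thm:shear}}\label{sec:other}

Let $\zeta\neq0$ and $K=T_++2d_0$. By \eqref{eq:cov}, for every unit vector $u$,
\begin{equation}\label{eq:f0}
|\partial_u\hat f_0(y)|\le\min\{\sqrt K,K|y|\},\qquad|\partial_u^2\hat f_0(y)|\le K .
\end{equation}
Moreover $X^\tau(s)\geq T_-(|\zeta|^2-|x(s)|^2)$. Thus, for every $s\le t$,
\begin{equation}\label{eq:alt}
\text{either}\quad X^\tau(s)\geq\tfrac12T_-|\zeta|^2\qquad\text{or}\quad 1\le2|x(s)|^2/|\zeta|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:fine}}

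In this subsection $x$ and $\delta$ without an argument are evaluated at time $t$. By \eqref{eq:YW},
\begin{equation}\label{eq:XX}
X-X^\tau=\Theta W(t)-T\left(2x\cdot\delta+|\delta|^2\right).
\end{equation}
The last bracket equals $|\xi(t)|^2-|x|^2$, so its modulus is at most $2|\zeta||\delta|$. By \eqref{eq:W} and Lemma
\ref{lem:two} we get $\E(X-X^\tau)^2\le C_*\eps|\zeta|^4$. Distinguishing the two cases in \eqref{eq:alt}, and using
\eqref{eq:J} and \eqref{eq:root} in the second one, we find
\[
\bigl(\sqrt X-\sqrt{X^\tau}\bigr)^2\le\frac{2(X-X^\tau)^2}{T_-|\zeta|^2}
+\frac{2|x|^2}{|\zeta|^2}\left(8T_+J+2\Theta\gamma t|\zeta|^2\right).
\]
Since $|x|^2J\le\sum_k|x(s_k-)|^2c_k^2$ and $\gamma te^{-\nu t}\le\eps$, Lemma \ref{lem:two} gives
\begin{equation}\label{eq:hell}
\E\bigl(\sqrt X-\sqrt{X^\tau}\bigr)^2\le C_*\eps|\zeta|^2 .
\end{equation}

By \eqref{eq:f0}, the function $(y,z)\mapsto\hat f_0(y)e^{-z^2/2}$ has second derivative bounded by $C_*$ in every
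direction. We expand it around $(x,z_0)$, with $z_0=\sqrt{X^\tau}$, and use $2z_0(z-z_0)=z^2-z_0^2-(z-z_0)^2$. With
\eqref{eq:XX} we obtain
\[
\Psi-\Psi^\tau=e^{-X^\tau/2}\bigl(\nabla\hat f_0(x)+T\hat f_0(x)x\bigr)\cdot\delta-\frac\Theta2\Psi^\tau W(t)+\mathcal R,
\]
where $|\mathcal R|\le C_*\bigl(|\delta|^2+(\sqrt X-\sqrt{X^\tau})^2\bigr)$. By \eqref{eq:hell},
$\E|\mathcal R|\le C_*\eps|\zeta|^2$.

Set $\ell=\sqrt\eps\,|\Pi\zeta|+\sqrt6\,\eps|\zeta|$, so that $\E|\bar\delta(s)|^2\le\ell^2$ by Lemma \ref{lem:bar}.
The coefficient of $\delta$ in the first term is $\cH$-measurable and bounded by $C_*|\xi|$. In the mean of that term we
may therefore replace $\delta$ by $\bar\delta$, and this mean is at most $C_*|\xi|\ell$ in modulus.

It remains to treat $\E(\Psi^\tau W(t))$. Let $z_k$ be the jump at $s_k$ of the martingale $Z^\tau$ of Lemma
\ref{lem:rep}. It is $\cH$-measurable and $|z_k|\le2$. Lemma \ref{lem:rep}, \eqref{eq:path} and \eqref{eq:f0} show that
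$|\hat g^\tau_r(y)-1|\le K|y|^2/2$ for all $r\geq0$. Comparing both $Z^\tau(s_k)$ and $Z^\tau(s_k-)$ with
$e^{-X^\tau(s_k-)/2}$, and then using \eqref{eq:alt}, we get
\[
|z_k|\le\min\left\{2,\ K|x(s_k-)|^2e^{-X^\tau(s_k-)/2}\right\}\le C_*\frac{|x(s_k-)|^2}{|\zeta|^2}.
\]
By \eqref{eq:Wjump}, after conditioning the term $a_kb_k$ on $\cH$,
\[
\E\bigl(\Psi^\tau W(t)\bigr)=\E\sum_kz_k\sigma_ke^{-\gamma(t-s_k)}\left(2a_k\bar b_k+b_k^2-c_k^2\right).
\]
We have $\E\sum_k|a_k\bar b_k|\le\int_0^\infty\nu e^{-\nu s/2}|\xi|\ell\,ds=2|\xi|\ell$. The remaining terms contribute
at most $C_*\eps|\zeta|^2$ by Lemma \ref{lem:two}. Altogether
$|\E(\Psi-\Psi^\tau)|\le C_*(|\xi|\ell+\eps|\zeta|^2)$, which is the claimed bound. The statement on the marginal is
the case $\eta=0$. \qed

\subsection{Proof of Theorem \ref{thm:shear}}

We prove \eqref{eq:shear} here and \eqref{eq:shearlow} in Appendix \ref{app:low}. Translations produce phases in
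Fourier space. Define
\begin{align*}
\Phi(s)&=p_S(t-s)\cdot\sum_j\xi_j(s)+\sum_\sigma p_\sigma(t-s)\cdot S_\sigma(s),\\
\widetilde\Phi(s)&=p_S(t-s)\cdot\sum_jx_j(s)+\sum_\sigma p_\sigma(t)\cdot S_\sigma(0)
+\sum_{s_k\le s}a_k\,\omega_k\cdot p_{\sigma_k}(t-s_k).
\end{align*}
A Maxwellian with mean $p$ contributes an extra factor $e^{ia\,\omega\cdot p}$ in \eqref{eq:Bhat}. The proof of Lemma
\ref{lem:rep} thus gives
\[
\hat\F^p_t(\zeta)=\E\bigl(\Psi e^{i\Phi(t)}\bigr),\qquad\hat\G^p_t(\zeta)=\E\bigl(\Psi^\vartheta e^{i\widetilde\Phi(t)}\bigr).
\]
Let $\pi_k=\omega_k\cdot(p_{\sigma_k}-p_S)(t-s_k)$. The processes $\Phi$ and $\widetilde\Phi$ jump only at the
exchanges, by $\pi_k(a_k+b_k-c_k)$ and $\pi_ka_k$. By \eqref{eq:newton}, the rates of these jumps cancel the
derivatives between jumps, so both are martingales. Their difference $D=\Phi-\widetilde\Phi$ starts at $0$ and has
jumps $y_k=\pi_k(b_k-c_k)$. By \eqref{eq:q}, $y_k^2\le C_*\rho(s_k)(b_k^2+c_k^2)$. Lemmas \ref{lem:two} and
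\ref{lem:four} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:y}
\E\rate{y^2}\le C_*\rho\,\eps|\zeta|^2,\qquad
\E\sum_k|y_k|^3\le\Bigl(\E\sum_ky_k^2\Bigr)^{\frac12}\Bigl(\E\sum_ky_k^4\Bigr)^{\frac12}\le C_*\sqrt\eps\,|\zeta|^3 .
\end{equation}

Let $V(s)=\int_0^s\rate{y^2}$ and $V_*=\kappa(t)|\zeta|^2$. By \eqref{eq:q},
$|\pi_k^2-\rho(s_k)(q\cdot\omega_k)^2|\le C_*e^{-\nu(t-s_k)}$. This error changes $V(t)$ by at most
$C_*\eps|\zeta|^2$ in $L^1$. Hence Lemma \ref{lem:lln}, with $q=|q|\be$, yields
\begin{equation}\label{eq:V}
\E|V(t)-V_*|\le C_*\left(\sqrt\eps\,|\zeta|^2+\kappa(t)|\zeta||\Pi\zeta|\right).
\end{equation}
Furthermore,
\[
V_*-(X^\vartheta-X^\tau)=\sum_k\bigl(\kappa(t)-\kappa(t-s_k)\bigr)a_k^2+\kappa(t)|x(t)|^2 .
\]
Since $0\le\kappa'\le\gamma|q|^2$ and $\E\sum_ks_ka_k^2\le|\xi|^2/\nu$, this is nonnegative with mean at most
$C_*\eps|\zeta|^2$. Set $\Xi=\Psi^\tau e^{i\widetilde\Phi(t)}$. Using also \eqref{eq:L1} we arrive at
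\begin{equation}\label{eq:red}
\bigl|\hat\F^p_t(\zeta)-\hat\G^p_t(\zeta)\bigr|\le\Bigl|\E\Bigl(\Xi\bigl(e^{iD(t)}-e^{-V_*/2}\bigr)\Bigr)\Bigr|
+C_*\sqrt\eps\,|\zeta|^2 .
\end{equation}

We now adapt the usual proof of the martingale central limit theorem \cite{HH}. The process
\[
L(s)=\exp\left(iD(s)-\tfrac12(V_*-V(s))_+\right)
\]
has modulus at most one. It satisfies $L(0)=e^{-V_*/2}$ and $|L(t)-e^{iD(t)}|\le\frac12(V_*-V(t))_+$. Compensating its
jumps, we can write
\[
L(t)=L(0)+\mathcal M(t)+\int_0^tL\,\Bigl(\bigl\langle e^{iy}-1-iy+\tfrac12y^2\bigr\rangle
-\tfrac12\rate{y^2}\mathbf 1_{\{V(s)\geq V_*\}}\Bigr)ds,
\]
where $\mathcal M$ is a martingale that starts at $0$ and has jumps bounded by $|y_k|$. Consequently
\begin{equation}\label{eq:clt}
\bigl|e^{iD(t)}-e^{-V_*/2}-\mathcal M(t)\bigr|\le\frac12|V(t)-V_*|+\int_0^t\bigl\langle\min\{|y|^3,y^2\}\bigr\rangle ds .
\end{equation}
The first term on the right is controlled by \eqref{eq:V}. By \eqref{eq:alt}, for every $s\le t$ we have
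$|\Xi|\le e^{-T_-|\zeta|^2/4}+2|x(s)|^2/|\zeta|^2$. The mean of $|\Xi|$ times the integral in \eqref{eq:clt} is thus at
most
\[
e^{-T_-|\zeta|^2/4}\,\E\sum_k|y_k|^3+\frac2{|\zeta|^2}\,\E\sum_k|x(s_k-)|^2y_k^2\le C_*\sqrt\eps\,|\zeta|^2,
\]
by \eqref{eq:y} and Lemma \ref{lem:two}.

We are left with $\E(\Xi\mathcal M(t))$, which is small because $\Xi$ depends mostly on the early collisions. For
integers $0\le n<t$, let $\Xi_n=e^{-X^\tau(n)/2+i\widetilde\Phi(n)}$. This is determined by the collisions up to time
$n$. By \eqref{eq:f0}, and since $0\le X^\tau-X^\tau(n)\le T_+|x(n)|^2$,
\[
|\Xi-\Xi_n|\le C_*|x(n)|+|\widetilde\Phi(t)-\widetilde\Phi(n)| .
\]
The squared jumps of $\widetilde\Phi$ after time $n$ sum to at most $C_*|x(n)|^2$. Hence
$\E|\Xi-\Xi_n|^2\le C_*e^{-\nu n}|\zeta|^2$. The increment $\mathcal M_n=\mathcal M(\min\{n+1,t\})-\mathcal M(n)$
satisfies $\E(\Xi_n\mathcal M_n)=0$ and, by \eqref{eq:y}, $\E|\mathcal M_n|^2\le C_*\eps|\zeta|^2$. Therefore
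\[
\bigl|\E\bigl(\Xi\mathcal M(t)\bigr)\bigr|\le\sum_n\E\bigl|(\Xi-\Xi_n)\mathcal M_n\bigr|
\le C_*\sqrt\eps\,|\zeta|^2\sum_{n\geq0}e^{-\nu n/2}.
\]
Together with \eqref{eq:red} and \eqref{eq:clt}, this proves \eqref{eq:shear}. \qed

\begin{thebibliography}{99}

\bibitem{BGLR} F. Bonetto, A. Geisinger, M. Loss and T. Ried. Entropy decay for the Kac evolution.
\emph{Comm. Math. Phys.} 363 (2018), 847--875.

\bibitem{BLP} F. Bonetto, M. Loss and M. Powell. A Kac system interacting with two heat reservoirs.
arXiv:2508.13122 (2025).

\bibitem{BLTV} F. Bonetto, M. Loss, H. Tossounian and R. Vaidyanathan. Uniform approximation of a Maxwellian
thermostat by finite reservoirs. \emph{Comm. Math. Phys.} 351 (2017), 311--339.

\bibitem{BLV} F. Bonetto, M. Loss and R. Vaidyanathan. The Kac model coupled to a thermostat.
\emph{J. Stat. Phys.} 156 (2014), 647--667.

\bibitem{BPPCT} F. Bonetto, A. Popa, M. Powell, P. Chen and S. Tung. Improved approximation of infinite thermostat by
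finite reservoir using the 3D Kac model. arXiv:2512.13166 (2025).

\bibitem{BP} F. Bonetto and M. Powell. A Kac system interacting with two heat reservoirs: the shearing case.
arXiv:2606.30529 (2026).

\bibitem{CCL} E. Carlen, M. C. Carvalho and M. Loss. Determination of the spectral gap for Kac's master equation and
related stochastic evolution. \emph{Acta Math.} 191 (2003), 1--54.

\bibitem{CLM} E. Carlen, J. Lebowitz and C. Mouhot. Exponential approach to, and properties of, a non-equilibrium
steady state in a dilute gas. \emph{Braz. J. Probab. Stat.} 29 (2015), 372--386.

\bibitem{CT} R. Cortez and H. Tossounian. Uniform propagation of chaos for the thermostated Kac model.
arXiv:2001.08262 (2020).

\bibitem{Evans} J. Evans. Non-equilibrium steady states in Kac's model coupled to a thermostat.
\emph{J. Stat. Phys.} 164 (2016), 1103--1121.

\bibitem{GTW} E. Gabetta, G. Toscani and B. Wennberg. Metrics for probability distributions and the trend to
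equilibrium for solutions of the Boltzmann equation. \emph{J. Stat. Phys.} 81 (1995), 901--934.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{Jan} E. Janvresse. Spectral gap for Kac's model of Boltzmann equation. \emph{Ann. Probab.} 29 (2001),
288--304.

\bibitem{Kac} M. Kac. Foundations of kinetic theory. In \emph{Proc. Third Berkeley Symposium on Mathematical
Statistics and Probability}, vol. III (1956), 171--197.

\bibitem{Pov} A. Ya. Povzner. On the Boltzmann equation in the kinetic theory of gases. \emph{Mat. Sb.} 58 (1962),
65--86.

\bibitem{Tanaka} H. Tanaka. Probabilistic treatment of the Boltzmann equation of Maxwellian molecules.
\emph{Z. Wahrsch. Verw. Gebiete} 46 (1978), 67--105.

\end{thebibliography}

\appendix

\section{Steady states and temperatures}\label{app:basic}

\begin{proof}[Proof of Corollary \ref{cor:ness}]
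Take $\eta=0$. Since $|x(s)|$ is nonincreasing, Lemma \ref{lem:two} shows that $x(s)\to0$ almost surely. Apply Lemma
\ref{lem:rep} to static thermostats at temperatures $\tau_\pm(t)$, and let the time of their evolution tend to
infinity. This identifies the steady state as
\[
\hat\phi_t(\xi)=\E e^{-Y_\infty/2},\qquad Y_\infty=\sum_{k\geq1}\tau_{\sigma_k}(t)a_k^2 .
\]
On the other hand $|\hat g^\tau_t(\xi)-\E e^{-Y^\tau/2}|\le\E|h(x(t))|\le d_0e^{-\nu t}|\xi|^2$. Since
$|x(t)|^2=\sum_{s_k>t}a_k^2$ and $|\dot\tau_\sigma|\le\Theta\gamma$,
\[
\E|Y^\tau-Y_\infty|\le\Theta\,\E\Bigl(\gamma\sum_{s_k\le t}s_ka_k^2+|x(t)|^2\Bigr)
\le\Theta\left(\frac\eps2+e^{-\nu t}\right)|\xi|^2 .
\]
Thus $d_2(g^\tau_t,\phi_t)\le(d_0+\Theta)e^{-\nu t}+\Theta\eps$. Multiplying both distributions by the same Maxwellians
does not increase $d_2$, and we conclude with \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:true}]
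A collision changes $v$ on average by $(w-v)/3$, and $|v|^2$ by $(|w|^2-|v|^2)/3$. Hence the mean velocities and the
mean squared speeds per particle both solve \eqref{eq:newton}, as observed in \cite{BLP,BP}. Let $(y_+,y_S,y_-)$ be any
solution. Then $y_+-y_-$ is proportional to $e^{-\gamma t}$, and $N(y_++y_-)+My_S$ is constant. The three components
stay in the convex hull of their initial values and tend to a common limit. Therefore
\[
y_\sigma(t)=\frac{y_+(0)+y_-(0)}2+\sigma\,\frac{y_+(0)-y_-(0)}2\,e^{-\gamma t}+O(\eps),
\]
uniformly in $t$. Work in the frame where $p_\sigma(0)=\sigma q$. Up to errors bounded by $C_*\eps$, the reservoir
$\sigma$ then has mean velocity $\sigma qe^{-\gamma t}$ and mean squared speed $3\tau_\sigma(t)+|q|^2$. Its temperature
is thus within $C_*\eps$ of $\vartheta_\sigma(t)$. Finally, changing the functions $\theta_\pm$ by at most $C_*\eps$
changes $X^\theta$, and hence $\Psi^\theta$, by at most $C_*\eps|\zeta|^2$.
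\end{proof}

\section{Lower bounds}\label{app:low}

\begin{proof}[Proof of Proposition \ref{prop:low}]
The covariance of $\F_t$ is the bilinear form $\Sigma_t(\zeta,\zeta')=\E\,\Sigma_0(\zeta(t),\zeta'(t))$, where both
vectors undergo the same collisions. The quadratic form of $\Sigma_0$ is $T|\zeta|^2+\Theta Q(\zeta)+\alpha P(\xi)$.
Choose $\zeta$ with all $\xi_j=\be_1$ and $\eta=0$. Choose $\zeta'$ with $\xi'=0$ and all reservoir components equal
to $\be_1$. Every collision fixes $\zeta+\zeta'$, so $\xi'_j(t)=\be_1-\xi_j(t)$.

The span of $|\eta^+|^2$, $|\xi|^2$ and $|\eta^-|^2$ is invariant under $\cL$. By polarization, forms in this span do
not contribute to $\Sigma_t(\zeta,\zeta')$. For the same reason $\E\,\xi(t)\cdot\xi'(t)=0$, that is,
$\E\sum_j\be_1\cdot\xi_j(t)=\E|\xi(t)|^2$. For the two choices of $P$ we find, respectively,
\[
\Sigma_t(\zeta,\zeta')=-\alpha\,\E\sum_j(\be_2\cdot\xi_j(t))^2,\qquad
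\Sigma_t(\zeta,\zeta')=\frac\alpha M\,\E\sum_{j<l}|\xi_j(t)-\xi_l(t)|^2 .
\]

Let $\Omega$ be the event that, up to time $t_0$, particle $2$ of the system does not collide, and particle $1$
collides exactly once, in an exchange. Its probability is at least $2\mu t_0e^{-2}$. On $\Omega$ we have
$\xi_2(t_0)=\be_1$. By permutation symmetry, in both cases
\[
|\Sigma_{t_0}(\zeta,\zeta')|\geq\frac{\alpha M}4\,\E\bigl(\mathbf 1_\Omega\,(\be_2\cdot\xi_1(t_0))^2\bigr).
\]
On $\Omega$ we also have $\be_2\cdot\xi_1(t_0)=(\be_2\cdot\omega)\,\omega\cdot(\eta_i^\sigma-\be_1)$, with $\eta$
evaluated just before the exchange. Given $\Omega$ and the past, the marks $\sigma,i,\omega$ are still uniform. By
\eqref{eq:sphere}, the average of the square over $\omega$ is at least $|\eta^\sigma_i-\be_1|^2/15$. Since
$|\eta|^2\le M\le N$, the average of $|\eta^\sigma_i-\be_1|^2$ over $(\sigma,i)$ is at least $(1-2^{-1/2})^2$. Hence
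$|\Sigma_{t_0}(\zeta,\zeta')|\geq c\,\alpha M\mu t_0$.

The corresponding covariance vanishes under $\G$. Since $|\zeta||\zeta'|=\sqrt{2MN}$, the claim follows from
\eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:shearlow}]
Let $d=d_2(\F^p_t,\G)$, which we may assume finite, and let $\theta_\pm$ be the temperatures of the reservoirs in
$\G$. By \eqref{eq:cov} and Remark \ref{rem:true}, $\theta_\sigma\geq\vartheta_\sigma(t)-2d-C_*\eps$. Consider one
component of the total momentum of all the particles, divided by $\sqrt{2N+M}$. It is conserved, so its variance under
$\F^p_t$ equals the initial one, which is at most $T+d_0\eps$. Its variance under $\G$ is at least
\[
\frac{N(\theta_++\theta_-)}{2N+M}\geq T+\kappa(t)-2d-C_*\eps .
\]
By \eqref{eq:cov} the two variances differ by at most $2d$. Thus $4d\geq\kappa(t)-C_*\eps$.
\end{proof}

\end{document}
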